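# A short proof of gradient higher integrability for Hölder continuous solutions of parabolic double phase equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the higher integrability theorem of Sen and Siltakoski for degenerate parabolic double phase equations. The proof has no case distinction between phases. It uses no gluing lemma, parabolic Sobolev–Poincaré inequality, iteration lemma, or covering lemma for cylinders of varying shape. It also proves more: Hölder continuity is needed only in space, the monotonicity assumption on the coefficient is unnecessary, systems are allowed, and the gap condition improves to the elliptic one, $q\le p+\kappa/(1-\gamma)$.

## 1. Introduction

Write $z=(x,t)\in\mathbb R^N\times\mathbb R$ and $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. The open $d$-ball of radius $r$ about $z$ is the parabolic cylinder $Q_r(z)$. The mean of $f$ over $E$ is $\langle f\rangle_E$. Throughout,
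$$H(z,s)=s^p+a(z)s^q,\qquad 2\le p\le q,\qquad 0\le\gamma<1,\qquad \kappa>0 .$$
The measurable coefficient $a\ge0$ belongs to the class $\mathcal Z^\kappa$ of [BCDM], which means that for some $c_a\ge1$,
$$a(z)\le c_a\big(a(z')+d(z,z')^\kappa\big)\quad\text{for all }z,z'. \tag{1}$$

### The theorem of Sen and Siltakoski

Let $\Omega$ be bounded and open. Let $u$ be a weak solution of
$$\partial_tu=\operatorname{div}\mathcal A(z,u,Du)\quad\text{in }\Omega_T=\Omega\times(0,T],$$
with $H(\cdot,|Du|)\in L^1(\Omega_T)$. Here $\mathcal A$ is a Carathéodory field with
$$\mathcal A(z,w,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad |\mathcal A(z,w,\xi)|\,|\xi|\le LH(z,|\xi|),\qquad 0<\nu\le L .$$
The main theorem of [SS] assumes (1) and the following:

- $u$ is locally $\gamma$-Hölder in space and $\gamma/q$-Hölder in time (bounded, if $\gamma=0$);
- $(q-p)(q-2\gamma)\le q\kappa$;
- $a$ is almost increasing along a fixed space-time direction.

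Its conclusion is that, for small $\varepsilon>0$ and $Q_{3r}(z_0)\subset\Omega_T$,
$$\big\langle H(\cdot,|Du|)^{1+\varepsilon}\big\rangle_{Q_r(z_0)}\le C\Big(\frac{2+\|a\|_\infty}{r^{q-2\gamma}}\Big)^{1+\varepsilon q/2}. \tag{2}$$
Here one must either take $r\le1$ or let $C$ depend on $\operatorname{diam}\Omega$; see the remark in Section 5.

### Other known results

The case $p=q$ is due to Kinnunen and Lewis [KL]. For $a\in C^{\kappa,\kappa/2}$ with $\kappa\le1$, Kim, Kinnunen and Moring [KKM] treated $q\le p+2\kappa/(N+2)$. For bounded solutions, Kim and Oh [KO] and Chlebicka, Garain and Kim [CGK] reached $q\le p+\kappa$. An Orlicz version is in [KOS].

Oh [Oh] reached $q\le p+\kappa/(1-\gamma)$ for Hölder continuous $a$. He assumes in addition that $u\in C^{\gamma,\gamma/2}$, $Du\in L^q$ and $q<p+1$, and leaves open whether the last two assumptions can be removed.

These double phase proofs, like that of [SS], treat a $p$-phase and a $(p,q)$-phase separately. The simplest earlier scheme we know is that of Hästö and Ok [HO], which avoids this distinction. It still uses intrinsic Sobolev–Poincaré and reverse Hölder inequalities, and a covering lemma for cylinders whose shape depends on the centre. It does not exploit boundedness or continuity of $u$, and does not cover the range of [SS].

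### The result

We allow $u$ to take values in $\mathbb R^k$. Products such as $uA$ and $A\cdot Du$ then include a sum over components. The reader may take $k=1$.

**Theorem 1.** *Assume $(1-\gamma)(q-p)\le\kappa$. Let $Q=Q_{8r}(z_0)$ with $8r\le1$, and let (1) hold on $Q$. Let $u:Q\to\mathbb R^k$ be bounded and measurable, with a weak spatial gradient. Put*
$$g=|Du|,\qquad F=H(\cdot,g).$$
*Suppose that $F\in L^1(Q)$ and that, for a measurable field $A$,*
$$\partial_tu=\operatorname{div}A\ \text{ in }\mathcal D'(Q),\qquad A\cdot Du\ge\nu F,\qquad |A|\le L(g^{p-1}+ag^{q-1}). \tag{3}$$
*Suppose also that*
$$|u(x,t)-u(x',t)|\le M|x-x'|^\gamma\quad\text{for all }(x,t),(x',t)\in Q. \tag{4}$$
*Then there are $\varepsilon_0,C>0$, depending only on $N,k,p,q,\nu,L,\kappa,c_a,\gamma,M$, such that*
$$\langle F^{1+\varepsilon}\rangle_{Q_r(z_0)}\le C\,H(z_0,r^{\gamma-1})^{1+\varepsilon}\qquad\text{for }0<\varepsilon\le\varepsilon_0 .$$

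**Corollary 2.** *The theorem of [SS] holds, even without the monotonicity of $a$. For $r\le1$, the constant in (2) and the range of $\varepsilon$ depend only on the parameters in Theorem 1. For $r>1$, the constant also depends on $\operatorname{diam}\Omega$.*

Theorem 1 also shows that higher integrability holds in Oh's range without his three additional assumptions, although our estimate has a different form from his.

### What is simpler

Three choices shorten the proof.

1. **We use level sets of $|Du|$ instead of $H(\cdot,|Du|)$.** A level $\lambda$ then determines one length $R\approx\lambda^{-1/(1-\gamma)}$ for the whole domain. On a cylinder of that size, $H(\cdot,\lambda)$ is comparable to a constant. All stopping cylinders there are balls of a single metric, so the ordinary Vitali lemma applies. Since $R\lesssim1/\lambda$, a fixed cutoff replaces the usual iteration over radii.
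2. **We subtract a time-dependent weighted mean of $u$ throughout.** Only spatial oscillations then occur. This removes the gluing lemma and every assumption on time regularity of $u$.
3. **We replace the reverse Hölder inequalities by one lower bound**, $\langle g\rangle_P\gtrsim\lambda$ on stopping cylinders $P$. It follows from Ehrling's inequality on time slices.

Several ingredients are borrowed. The stopping time and the final integration follow Gehring [Ge] and [KL]. The weighted mean goes back to Giaquinta and Struwe [GS]. Space-time mollification is used as in [HO, KKO]. Inequality (5) below is the standard elliptic device of [ELM, BCM, BCDM]. Bounds for stopping radii in terms of $\lambda$ appear in the phase analyses of [KO, CGK, SS, Oh].

No result of those papers is used below. Beyond basic measure theory, we need only the Poincaré inequality and Rellich's theorem on a ball, the $5r$-covering lemma, and Lebesgue's differentiation theorem for doubling measures [He, Theorems 1.2 and 1.8].

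## 2. Elementary inequalities

We work under the hypotheses of Theorem 1. Constants $C$ depend only on the parameters listed there, and $C_\delta$ also depends on $\delta$.

**Freezing the coefficient.** For $U\subset Q$ put $H_U(s)=s^p+(\inf_Ua)s^q$. Suppose that $U$ has $d$-diameter at most $4\rho$, where $\rho\le1$, and let $\Gamma>0$. Then
$$H_U(s)\le H(z,s)\le c_a(1+4^\kappa\Gamma^{q-p})\,H_U(s)\qquad\text{for }z\in U,\ \ 0\le s\le\Gamma\rho^{\gamma-1}. \tag{5}$$
Indeed, $a(z)\le c_a(\inf_Ua+4^\kappa\rho^\kappa)$ by (1), and
$$\rho^\kappa s^{q}\le\Gamma^{q-p}\rho^{\kappa-(1-\gamma)(q-p)}s^p\le\Gamma^{q-p}s^p .$$
The gap condition enters the proof only through (5).

**Young's inequality.** For $0\le\zeta\le1$, $s\ge0$ and $\delta>0$,
$$\zeta^{q-1}|A(z)|\,s\le\delta\zeta^qF(z)+C_\delta H(z,s). \tag{6}$$
To see this, apply Young's inequality to each term in the bound for $|A|$, and use $(q-1)p/(p-1)\ge q$. In particular $A\in L^1(Q)$, since (1) makes $a$ bounded on $Q$.

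**The inequalities of Poincaré and Ehrling.** Given a ball $B=B_\rho(x_1)$, put
$$\zeta(x)=(1-|x-x_1|/\rho)_+,\qquad\eta=\zeta^q .$$
Let $\alpha\in\{1,2,p,q\}$ and let $w\in W^{1,\alpha}(B)$ satisfy $\langle\eta w\rangle_B=0$. Then $v=|w|/\rho$ satisfies
$$\langle v^\alpha\rangle_B\le C\langle|Dw|^\alpha\rangle_B, \tag{7}$$
$$\langle v^\alpha\rangle_B\le\delta\langle|Dw|^\alpha\rangle_B+C_\delta\langle\eta v\rangle_B^\alpha\qquad(\delta>0). \tag{8}$$

Inequality (7) follows from the usual Poincaré inequality, because $\langle\eta w\rangle_B=0$ gives $|\langle w\rangle_B|\le C\langle|w-\langle w\rangle_B|\rangle_B$.

For (8), scale to $\rho=1$. If it failed for some $\delta$, there would be $w_j$ with $\langle|w_j|^\alpha\rangle_B=1$, $\langle|Dw_j|^\alpha\rangle_B\le1/\delta$ and $\langle\eta|w_j|\rangle_B\to0$. By Rellich's theorem, a subsequence converges in $L^\alpha(B)$ to some $w\ne0$ with $\eta w=0$. This is impossible, since $\eta>0$ in $B$.

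We apply (7) and (8) on almost every time slice of a cylinder $P$. The case $\alpha=q$ is needed only when $\inf_Pa>0$, and then $g\in L^q(P)$.

## 3. Energy estimates

**Lemma 3.** *In $\mathcal D'(Q)$ we have $\ \frac12\partial_t|u|^2=\operatorname{div}(uA)-A\cdot Du$.*

*Proof.* Take $0\le\theta\in C_c^\infty(Q_1(0))$ with integral $1$. Let $f_h$ denote the convolution of $f$ with $\theta_h(x,t)=h^{-N-2}\theta(x/h,t/h^2)$. Locally $\partial_tu_h=\operatorname{div}A_h$, so
$$\tfrac12\partial_t|u_h|^2=\operatorname{div}(u_hA_h)-A_h\cdot Du_h .$$
Since $u$ is bounded and $A\in L^1$, we have $|u_h|^2\to|u|^2$ and $u_hA_h\to uA$ in $L^1_{\rm loc}$.

For the last term, fix $z$ with $U=Q_h(z)\Subset Q$ and put $s=|Du_h(z)|$. The kernel $D\theta_h$ has integral zero on each time slice, so (4) gives $s\le Ch^{\gamma-1}$. By (6), (5) and Jensen's inequality for the convex function $H_U$,
$$|A(y)|\,s\le F(y)+CH_U(s)\le F(y)+CF_h(z)\quad\text{for a.e. }y\in U.$$
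Averaging against $\theta_h(z-y)$ gives $|A_h||Du_h|\le CF_h$.

Now $F_h\to F$ in $L^1_{\rm loc}$, and $A_h\cdot Du_h\to A\cdot Du$ a.e. along a sequence $h\to0$. By the generalized dominated convergence theorem, the latter convergence holds in $L^1_{\rm loc}$. ∎

For $0<\sigma\le1$ let
$$Q^\sigma_\rho(z_1)=B_\rho(x_1)\times(t_1-\sigma\rho^2,\,t_1+\sigma\rho^2)\subset Q_\rho(z_1).$$
For fixed $\sigma$, these are the balls of the metric $\max\{|x-x'|,(|t-t'|/\sigma)^{1/2}\}$. If $P=Q_\rho^\sigma(z_1)$, we write $\tau P=Q^\sigma_{\tau\rho}(z_1)$.

Given $P=Q_\rho^\sigma(z_1)=B\times I\Subset Q$, take $\zeta,\eta$ as in Section 2 and define
$$m(t)=\frac{\langle\eta u(\cdot,t)\rangle_B}{\langle\eta\rangle_B},\qquad v=\frac{|u-m|}\rho,\qquad e(t)=\langle\eta v(\cdot,t)^2\rangle_B .$$
By (4),
$$v\le2M\rho^{\gamma-1}\quad\text{on }P. \tag{9}$$

**Lemma 4.** *With this notation,*
$$\langle F\rangle_{\frac12P}\le C\big\langle H_P(v)+v^2/\sigma\big\rangle_P, \tag{10}$$
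$$\operatorname*{ess\,sup}_Ie\le C\langle g^2+\sigma F\rangle_P. \tag{11}$$

*Proof.* Test (3) and Lemma 3 with $\eta(x)$ times a test function of $t$. Such Lipschitz test functions are admissible by approximation. In $\mathcal D'(I)$ we obtain
$$\langle\eta\rangle_B\,m'=-\langle A\,D\eta\rangle_B,\qquad \tfrac12\tfrac{d}{dt}\langle\eta|u|^2\rangle_B=-\langle uA\cdot D\eta\rangle_B-\langle\eta A\cdot Du\rangle_B .$$
The right-hand sides lie in $L^1(I)$, and $\rho^2e=\langle\eta|u|^2\rangle_B-\langle\eta\rangle_B|m|^2$. Hence $e\in W^{1,1}(I)$ and
$$\tfrac12\rho^2e'+\langle\eta A\cdot Du\rangle_B=-\langle(u-m)A\cdot D\eta\rangle_B .$$
By (6), (9) and (5),
$$|(u-m)A\cdot D\eta|\le q\zeta^{q-1}|A|v\le\tfrac\nu2\eta F+CH_P(v).$$
Since $\nu F\le A\cdot Du\le LF$, it follows that
$$\rho^2e'+\nu\langle\eta F\rangle_B\le C\langle H_P(v)\rangle_B,\qquad \rho^2|e'|\le C\langle F+H_P(v)\rangle_B\le C\langle F\rangle_B .$$
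The last step uses (7) and $H_P(g)\le F$.

Multiply the first inequality by $\psi(t)=1-|t-t_1|/(\sigma\rho^2)$ and integrate by parts over $I$. Since $\rho^2|\psi'|=1/\sigma$ and $\eta\psi\ge2^{-q-1}$ on $\frac12P$, this gives (10).

For (11), use $\operatorname{ess\,sup}_Ie\le\langle e\rangle_I+\int_I|e'|$. The first term is at most $C\langle g^2\rangle_P$ by (7). The second is at most $C\sigma\langle F\rangle_P$, because $|I|=2\sigma\rho^2$. ∎

## 4. Level sets

**Lemma 5.** *Let $P=Q^\sigma_\rho(z_1)\Subset Q$, $\lambda>0$, $\Lambda=\lambda^2/\sigma$ and $b\ge1$. Suppose that*
$$\Lambda\le H_P(\lambda)\le b\Lambda,\qquad\langle F\rangle_P\le\Lambda\le\langle F\rangle_{\frac12P}.$$
*Then $\langle g\rangle_P\ge2c\lambda$, where $c\in(0,1)$ depends only on $b$ and the parameters.*

*Proof.* We have $g^2/\sigma\le\Lambda+F$ on $P$. This is clear where $g\le\lambda$. Where $g>\lambda$, it follows from $F\ge H_P(g)\ge(g/\lambda)^2H_P(\lambda)\ge g^2/\sigma$.

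Put $\Psi(s)=H_P(s)+s^2/\sigma$. Then
$$\langle\Psi(g)\rangle_P\le3\Lambda,\qquad\Psi(\lambda)\le(b+1)\Lambda,$$
and (11) gives $e\le C\sigma\Lambda=C\lambda^2$ a.e. on $I$.

Thus on almost every time slice, $\langle\eta v\rangle_B\le e^{1/2}\le C\lambda$. Also $\langle\eta v\rangle_B\le C\langle g\rangle_B$ by (7). Inserting both bounds in (8) gives
$$\langle v^\alpha\rangle_B\le\delta\langle g^\alpha\rangle_B+C_\delta\lambda^{\alpha-1}\langle g\rangle_B,\qquad\alpha\in\{2,p,q\}.$$
Add these inequalities with the coefficients of $\Psi$ and average over $I$. By (10),
$$\Lambda\le C\langle\Psi(v)\rangle_P\le3C\delta\Lambda+C_\delta(b+1)\frac\Lambda\lambda\langle g\rangle_P .$$
Choose $\delta=1/(6C)$. ∎

**Lemma 6.** *There are $K\ge1$ and $c\in(0,1)$, depending only on the parameters, with the following property. If $U=Q_{2R}(y)\Subset Q$ and $\lambda=KR^{\gamma-1}$, then*
$$\int_{Q_R(y)\cap\{g>\lambda\}}F\le C\int_{U\cap\{g>c\lambda\}}\frac\lambda g\,F . \tag{12}$$

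*Proof.* Put $\Lambda=H_U(\lambda)$ and $\sigma=\lambda^2/\Lambda$. Then $\sigma\le1$, because $\lambda\ge1$ and $p\ge2$. This $\sigma$ is fixed for the whole proof.

*Choice of $K$.* Let $z\in Q_R(y)$ and $P=Q_R^\sigma(z)\subset U$. Apply (10), (9), and (5) with $\Gamma=2M$. Since $R^{\gamma-1}=\lambda/K$, we get
$$\langle F\rangle_{Q^\sigma_{R/2}(z)}\le C\Big(H_U(\lambda/K)+\frac{\lambda^2}{K^2\sigma}\Big)\le\frac{C_1\Lambda}{K^2},$$
with $C_1$ independent of $K$. Fix $K\ge1$ with $K^2>10^{N+2}C_1$. Then
$$\langle F\rangle_{Q^\sigma_\rho(z)}<\Lambda\qquad\text{for }R/20\le\rho\le R/2 .$$

*Stopping.* For a.e. $z\in Q_R(y)\cap\{g>\lambda\}$, these means tend to $F(z)>\Lambda$ as $\rho\to0$. By continuity there is a largest $\rho_z\in(0,R/20)$ at which the mean equals $\Lambda$. The cylinder $P_z=Q^\sigma_{2\rho_z}(z)$ therefore satisfies
$$\langle F\rangle_{\frac12P_z}=\Lambda,\qquad\langle F\rangle_{P_z}\le\Lambda,\qquad\langle F\rangle_{5P_z}\le\Lambda .$$
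By (5) on $U$ with $\Gamma=K$, we have $\Lambda\le H_{P_z}(\lambda)\le b\Lambda$, where $b=c_a(1+4^\kappa K^{q-p})$. Lemma 5 gives $\langle g\rangle_{P_z}\ge2c\lambda$, and hence
$$c\lambda|P_z|\le\int_{P_z\cap\{g>c\lambda\}}g .$$

*Covering.* The $P_z$ are balls of one metric. By the $5r$-covering lemma, there are countably many disjoint $P_i$ among them such that the $5P_i$ cover almost all of $Q_R(y)\cap\{g>\lambda\}$. Thus
$$\int_{Q_R(y)\cap\{g>\lambda\}}F\le5^{N+2}\Lambda\sum_i|P_i|\le C\int_{U\cap\{g>c\lambda\}}\frac{\Lambda g}\lambda .$$
On $U\cap\{g>c\lambda\}$ we have
$$F\ge\Big(\frac g{c\lambda}\Big)^2H_U(c\lambda)\ge c^{q-2}\Big(\frac g\lambda\Big)^2\Lambda .$$
So $\Lambda g/\lambda\le CF\lambda/g$ there, which proves (12). ∎

## 5. Proofs of the main results

### Proof of Theorem 1

Cylinders with no indicated centre are centred at $z_0$. Put
$$\phi=\big(2-d(\cdot,z_0)/r\big)_+,\qquad E=\int_{Q_{3r}}F,\qquad\lambda_0=K(r/3)^{\gamma-1}.$$

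**Step 1: averaging (12) over $y$.** Let $\lambda>\lambda_0$, and define $R$ by $\lambda=KR^{\gamma-1}$. Then
$$3R/r=(\lambda_0/\lambda)^{1/(1-\gamma)}\le\lambda_0/\lambda<1 .$$
For $y\in Q_{2r+R}$ we therefore have $Q_{2R}(y)\subset Q_{3r}$ and
$$\sup_{Q_R(y)}\phi\le\inf_{Q_{2R}(y)}\phi+\lambda_0/\lambda .$$
So (12) gives
$$\int_{Q_R(y)\cap\{g>\lambda\}}\phi F\le C\int_{Q_{2R}(y)\cap\{g>c\lambda\}}\Big(\phi+\frac{\lambda_0}\lambda\Big)\frac\lambda g\,F .$$
Integrate over $y\in Q_{2r+R}$ and use Fubini's theorem. On the left, each point of $\{\phi>0\}=Q_{2r}$ receives weight $|Q_R|$. On the right, each point receives weight at most $2^{N+2}|Q_R|$, and $\lambda/g\le1/c$. Hence
$$\int_{\{g>\lambda\}}\phi F\le C\int_{\{g>c\lambda\}}\frac\lambda g\,\phi F+C\,\frac{\lambda_0}\lambda\,E\qquad\text{for all }\lambda>\lambda_0 . \tag{13}$$

**Step 2: integrating over $\lambda$.** Let $0<\beta\le\frac12$ and $\ell>\lambda_0$, and put $g_\ell=\min\{g,\ell\}$. Multiply (13) by $\beta\lambda^{\beta-1}$ and integrate over $\lambda_0<\lambda<\ell$. The left side becomes $\int\phi F\,(g_\ell^\beta-\lambda_0^\beta)_+$. For the right side, use
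$$\frac\beta g\int_0^{g_\ell/c}\lambda^\beta\,d\lambda\le\beta c^{-2}g_\ell^\beta\quad(g>0),\qquad\beta\lambda_0\int_{\lambda_0}^\infty\lambda^{\beta-2}\,d\lambda\le\lambda_0^\beta .$$
We obtain
$$\int\phi Fg_\ell^\beta\le C_2\beta\int\phi Fg_\ell^\beta+C\lambda_0^\beta E,$$
with constants independent of $\beta$ and $\ell$. The integrals are finite because $g_\ell\le\ell$.

For $\beta\le\beta_0:=\min\{\frac12,\frac1{2C_2}\}$, absorb the first term on the right and let $\ell\to\infty$. Since $\phi\ge1$ on $Q_r$,
$$\int_{Q_r}F\,(g/\lambda_0)^\beta\le CE. \tag{14}$$

**Step 3: conclusion.** Put $\Lambda_0=H(z_0,r^{\gamma-1})$. By (5) with $\rho=3r$, we have $H(\cdot,r^{\gamma-1})\le C\Lambda_0$ on $Q_{6r}$. Also $r^{2(\gamma-1)}\le\Lambda_0$. So (9) and (10), with $P=Q_{6r}$ and $\sigma=1$, give
$$E\le C\Lambda_0|Q_r| .$$
Moreover, on $Q_r$,
$$F\le H(\cdot,\lambda_0)\max\{1,g/\lambda_0\}^q\le C\Lambda_0\max\{1,g/\lambda_0\}^q .$$
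For $0<\varepsilon\le\varepsilon_0:=\beta_0/q$, inequality (14) with $\beta=q\varepsilon$ now yields
$$\int_{Q_r}F^{1+\varepsilon}\le C\Lambda_0^\varepsilon\int_{Q_r}F\big(1+(g/\lambda_0)^{q\varepsilon}\big)\le C\Lambda_0^\varepsilon E\le C\Lambda_0^{1+\varepsilon}|Q_r| .\qquad∎$$

### Proof of Corollary 2

Since $q\ge2$, we have $q(1-\gamma)\le q-2\gamma$. Hence the gap condition of [SS] implies $(1-\gamma)(q-p)\le\kappa$.

The field $A=\mathcal A(\cdot,u,Du)$ satisfies (3); where $Du=0$, the bound on $|A|$ follows from continuity in $\xi$. On $Q_{2r}(z_0)\Subset\Omega_T$, the function $u$ is bounded and satisfies (4), with $M$ its spatial Hölder seminorm. If $\gamma=0$, take $M=2\|u\|_\infty$ after changing $u$ on a null set.

Put $\hat r=\min\{r,1\}$. Cover $Q_r(z_0)$ by at most $C(r/\hat r)^{N+2}$ cylinders $Q_{\hat r/8}(y)$ with $y\in Q_r(z_0)$. Each $Q_{\hat r}(y)$ lies in $Q_{2r}(z_0)$, so Theorem 1 applies to it. Summing gives
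$$\langle F^{1+\varepsilon}\rangle_{Q_r(z_0)}\le C\Big(\frac{1+\|a\|_\infty}{\hat r^{\,q(1-\gamma)}}\Big)^{1+\varepsilon}\le C\Big(\frac{2+\|a\|_\infty}{\hat r^{\,q-2\gamma}}\Big)^{1+\varepsilon q/2}.$$
For $r\le1$ this is (2). For $1<r\le\operatorname{diam}\Omega$ it gives (2) after multiplying $C$ by $(\operatorname{diam}\Omega)^{2q}$. ∎

**Remark (large radii).** The list of data in [SS] does not include the size of $\Omega$, but for large $r$ such a dependence in (2) is unavoidable. Take
$$a=0,\quad p=q=N+2,\quad\gamma=0,\quad\Omega=B_{3r}(0),\quad T=18r^2,\quad u(x,t)=x\cdot\omega/r,$$
where $\omega$ is a unit vector. Then $u$ solves the model equation, and both $\|u\|_\infty$ and $\|F\|_{L^1(\Omega_T)}$ are independent of $r$. The left side of (2) equals $r^{-q(1+\varepsilon)}$. The right side is a constant times $r^{-q(1+\varepsilon q/2)}$, which decays faster as $r\to\infty$.
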